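\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newproof{pf}{Proof}

\begin{document}
\title{Optimal numbers of weights for distinguishing sums in line graphs, expanders and dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The list version of the 1--2 Conjecture asserts that every graph is $(2,2)$-choosable. We prove that every graph with least eigenvalue $\mu$ is $(\lceil-\mu/2\rceil+1,2)$-choosable. This confirms the conjecture whenever $\mu\geq-2$, and so for all line graphs. The same algebraic principle shows that a $d$-regular graph of order $n$ whose non-trivial eigenvalues have absolute value at most $\lambda<d$ has irregularity strength at most $1+\lceil n/(d-\lambda)\rceil$, even when the weights come from arbitrary lists. By a probabilistic argument we also obtain the bound $1+\lceil(1+n^{-0.05})n/\delta\rceil$ for all large graphs with minimum degree $\delta\geq n^{0.99}$. This determines the irregularity strength of regular graphs of such density, except for degrees in narrow windows. It also confirms asymptotically the conjecture that the weights $1,2,3$ distinguish all vertices of a regular graph of degree at least $n/2$.
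\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph of order $n$. Given real weights $\omega$ on its edges, and possibly on its vertices, the \emph{sum at} $v$ is
$$\sigma(v):=\omega(v)+\sum_{u\in N(v)}\omega(uv),$$
where $\omega(v)=0$ if the vertices are not weighted. The \emph{irregularity strength} $s(G)$, introduced by Chartrand et al.~\cite{Chartrand}, is the least $k$ for which edge weights from $\{1,\ldots,k\}$ can make all sums distinct. If $G$ is $d$-regular, the sums lie between $d$ and $kd$, hence
\begin{equation}\label{Counting}
s(G)\geq 1+\left\lceil\frac{n-1}{d}\right\rceil .
\end{equation}
Faudree and Lehel~\cite{FL} conjectured that for $d\geq2$ this is tight up to an additive constant. Kalkowski, Karo\'nski and Pfender~\cite{KKP} proved that $s(G)\leq6\lceil n/\delta\rceil$ for graphs with minimum degree $\delta\geq1$ and no isolated edges. Przyby{\l}o and Wei~\cite{PW1,PW2} confirmed the conjecture asymptotically, and obtained $s(G)\leq n/d+28$ for large regular graphs of sufficiently high density. At the dense end an exact answer is expected, see~\cite{FJLS,Amar}.

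\begin{conjecture}\label{DenseConj}
Every $d$-regular graph of order $n\geq3$ with $d\geq n/2$ has irregularity strength $3$, except for $K_{l,l}$ with $l$ odd.
\end{conjecture}

Three weights are known to suffice when $n-\delta$ is bounded and $n$ is large~\cite{FJKL}. We are not aware of a published result that covers $\delta\geq cn$ for any constant $c<1$.

If only adjacent vertices must receive distinct sums, the weighting is called \emph{vertex-colouring}. The 1--2--3 Conjecture of Karo\'nski, {\L}uczak and Thomason~\cite{KLT} states that the edge weights $1,2,3$ then suffice for every graph without isolated edges. It was verified for large graphs with $\delta>0.99985n$ by Zhong~\cite{Zhong}, for regular graphs of large degree by Przyby{\l}o~\cite{Przybylo}, and in full by Keusch~\cite{Keusch}. Its total counterpart, the 1--2 Conjecture~\cite{PWo12}, was proved by Deng and Qiu~\cite{DengQiu}.

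Much less is understood when the weights come from lists. A graph is \emph{$(k,k')$-choosable} if it has a vertex-colouring total weighting from any lists of $k$ real numbers on the vertices and $k'$ real numbers on the edges. The following is due to Wong and Zhu~\cite{WZ} and to Przyby{\l}o and Wo\'zniak~\cite{PWo}.

\begin{conjecture}\label{ListConj}
Every graph is $(2,2)$-choosable.
\end{conjecture}

Every graph is $(2,3)$-choosable~\cite{WZ23}, and every graph without isolated edges is $(1,5)$-choosable~\cite{Zhu}, which improves a result of Cao~\cite{Cao}. Conjecture~\ref{ListConj} holds for complete graphs~\cite{WZ}, and for all graphs when the two elements of every list differ by the same amount~\cite{DengQiu}. No constant $k$ is known for which all graphs are $(k,2)$-choosable.

We do not settle either conjecture in full. We prove Conjecture~\ref{ListConj} for all graphs with least eigenvalue at least $-2$, as a case of a bound valid for every graph. We prove Conjecture~\ref{DenseConj} for $d\geq3n/4$ and every $n$, and for $d\geq(1/2+o(1))n$ when $n$ is large. Both of the latter statements are cases of general bounds which usually meet~(\ref{Counting}) in dense graphs.

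\section{Main Results}

Eigenvalues of a graph are those of its adjacency matrix. For disjoint $S,T\subseteq V$, let $e(S)$ count the edges inside $S$ and let $e(S,T)$ count the edges between $S$ and $T$.

\begin{theorem}\label{ChoosTh}
Let $k\geq0$ be an integer such that, for all disjoint $S,T\subseteq V$,
\begin{equation}\label{PairCondition}
e(S,T)\leq e(S)+e(T)+k(|S|+|T|).
\end{equation}
Then $G$ is $(k+1,2)$-choosable. In particular, every graph with least eigenvalue $\mu$ is $(\lceil-\mu/2\rceil+1,2)$-choosable.
\end{theorem}

Line graphs have $\mu\geq-2$, and bipartite planar graphs have at most twice as many edges as vertices. This gives the following.

\begin{corollary}
Every graph with least eigenvalue at least $-2$, in particular every line graph, is $(2,2)$-choosable. Every planar graph is $(3,2)$-choosable.
\end{corollary}

The first statement is best possible in the size of the vertex lists, as complete graphs $K_n$ with $n\geq2$ are not $(1,2)$-choosable.

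Let $s_\ell(G)$ be the least $k$ such that, for any fixed vertex weights and any lists of $k$ real numbers on the edges, some choice from the lists makes all sums distinct. Clearly $s(G)\leq s_\ell(G)$.

\begin{theorem}\label{SpectralTh}
Let $G$ be a graph of order $n$.
\begin{itemize}
\item[(a)] If $G$ is $d$-regular and all its eigenvalues, apart from one copy of $d$, have absolute value at most $\lambda<d$, then
$$s_\ell(G)\leq1+\left\lceil\frac{n}{d-\lambda}\right\rceil.$$
\item[(b)] If $G$ has minimum degree $\delta>n/2$, then $s_\ell(G)\leq1+\lceil n/(2\delta-n)\rceil$. In particular, $s_\ell(G)\leq3$ if $\delta\geq3n/4$.
\end{itemize}
\end{theorem}

There is no lower bound on $n$ or $d$ here. By~(\ref{Counting}), part (a) gives the exact values of both $s(G)$ and $s_\ell(G)$ whenever the interval $[(n-1)/d,\,n/(d-\lambda))$ contains no integer. For the weights $1,\ldots,k$ and dense graphs we can dispense with the spectral assumption.

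\begin{theorem}\label{DenseTh}
Every graph of sufficiently large order $n$ with minimum degree $\delta\geq n^{0.99}$ satisfies
$$s(G)\leq1+\left\lceil(1+n^{-0.05})\frac{n}{\delta}\right\rceil<\frac n\delta+3.$$
\end{theorem}

\begin{corollary}
Let $G$ be a $d$-regular graph of sufficiently large order $n$, with $d\geq n^{0.99}$. Then equality holds in~(\ref{Counting}) unless $n/d$ is within $n^{-0.04}$ of an integer. If $d\geq(n+n^{0.95})/2$, then $s(G)=3$.
\end{corollary}

Indeed, $(n-1)/d$ and $(1+n^{-0.05})n/d$ are both within $n^{-0.04}$ of $n/d$. Moreover, two weights never suffice in a regular graph, since the edges of weight $2$ would form a graph with all degrees distinct.

Theorems~\ref{ChoosTh} and~\ref{SpectralTh} follow from one algebraic statement, Theorem~\ref{Comparison} below. It replaces the computation of a coefficient by a comparison of two counting functions. The proof of Theorem~\ref{DenseTh} is probabilistic and builds on the method of~\cite{Przybylo}.

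For $F\subseteq E$, we write $d_F(v)$ for the number of edges of $F$ incident with $v$. The standard basis of $\mathbb R^V$ is denoted by $(\mathbf e_v)_{v\in V}$, the indicator vector of $S\subseteq V$ by $\mathbf 1_S$, and the all-ones vector by $\mathbf 1$.

\section{Proofs of Theorems~\ref{ChoosTh} and~\ref{SpectralTh}}

\subsection{Tools}

We use the following theorem of Alon~\cite{Alon}.

\begin{theorem}[\textbf{Combinatorial Nullstellensatz}]
Let $P\in\mathbb R[x_1,\ldots,x_r]$ have degree $m_1+\cdots+m_r$, and suppose that the coefficient of $x_1^{m_1}\cdots x_r^{m_r}$ in $P$ is non-zero. If $L_i\subset\mathbb R$ and $|L_i|>m_i$ for every $i$, then $P$ does not vanish identically on $L_1\times\cdots\times L_r$.
\end{theorem}

Let $U$ be a finite-dimensional real vector space. For a polynomial $f$ on $U$ and $\eta\in U$, let $\deg_\eta f$ be the degree in $t$ of $f(y+t\eta)$, regarded as a polynomial in $y$ and $t$. For non-zero $f,g$ we have $\deg_\eta(fg)=\deg_\eta f+\deg_\eta g$. For a finite sequence $X$ of linear forms on $U$, let $m_X(\eta)$ count the members of $X$ which do not vanish at $\eta$. Let $\mathcal P(X)$ be the linear span of the products of all subsequences of $X$, the empty product being $1$. Then $\deg_\eta f\leq m_X(\eta)$ for every $f\in\mathcal P(X)$.

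The converse is known from the theory of power ideals and zonotopal algebras, see~\cite{PSS,AP,HR}. We include the short proof by deletion and restriction.

\begin{lemma}\label{Span}
If $\deg_\eta f\leq m_X(\eta)$ for every $\eta\in U$, then $f\in\mathcal P(X)$.
\end{lemma}

\begin{pf}
We use induction on the length of $X$, for all $U$ simultaneously. If $X$ is empty, then $f$ is constant. Otherwise remove one member $b$ from $X$ to obtain $X'$. If $b=0$, the induction hypothesis applies to $X'$ directly, so assume that $b\neq0$.

On $U_0:=\ker b$ we have $m_X=m_{X'}$. Hence the restrictions of $f$ and $X'$ to $U_0$ satisfy the assumption of the lemma. By induction, some $g\in\mathcal P(X')$ agrees with $f$ on $U_0$. Thus $f-g=bh$ for a polynomial $h$, which we may assume to be non-zero. For every $\eta\in U$,
$$\deg_\eta b+\deg_\eta h=\deg_\eta(f-g)\leq m_X(\eta)=\deg_\eta b+m_{X'}(\eta).$$
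By induction $h\in\mathcal P(X')$, and so $f=g+bh\in\mathcal P(X)$.
\qed
\end{pf}

\subsection{A comparison principle}

Cao~\cite{Cao} and Zhu~\cite{Zhu} detect non-zero coefficients in total weight choosability by means of inner products of polynomials. We follow that idea. Lemma~\ref{Span} allows us to pair the polynomial in question with itself, so that no cancellation can occur.

\begin{theorem}\label{Comparison}
Let $a_1,\ldots,a_s,b_1,\ldots,b_r\in\mathbb R^V$, with all $a_j\neq0$, and let $t_1,\ldots,t_r$ be non-negative integers. Suppose that for every $\eta\in\mathbb R^V$,
\begin{equation}\label{Dominate}
\big|\{j:\langle a_j,\eta\rangle\neq0\}\big|\ \leq\sum_{i:\,\langle b_i,\eta\rangle\neq0}t_i .
\end{equation}
Then for any sets $L_i\subset\mathbb R$ with $|L_i|>t_i$ and any reals $c_1,\ldots,c_s$, we can choose $x_i\in L_i$ so that $\langle a_j,\sum_ix_ib_i\rangle\neq c_j$ for every $j$.
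\end{theorem}

\begin{pf}
Set
$$Q(y):=\prod_{j=1}^s\langle a_j,y\rangle,\qquad P(x):=\prod_{j=1}^s\Big(\Big\langle a_j,\sum_ix_ib_i\Big\rangle-c_j\Big).$$
The polynomial $P$ has degree at most $s$, and its homogeneous part of degree $s$ is $Q(\sum_ix_ib_i)$.

Let $X$ consist of $t_i$ copies of the form $\langle b_i,y\rangle$ for each $i$. The left side of~(\ref{Dominate}) equals $\deg_\eta Q$ and the right side equals $m_X(\eta)$. Thus $Q\in\mathcal P(X)$ by Lemma~\ref{Span}. Since $Q$ is homogeneous of degree $s$, there are reals $\gamma_m$ with
$$Q(y)=\sum_m\gamma_m\prod_i\langle b_i,y\rangle^{m_i},$$
where $m$ ranges over the integer vectors with $0\leq m_i\leq t_i$ and $\sum_im_i=s$.

Replace each variable $y_v$ in this identity by $\partial/\partial y_v$, and apply the resulting operator to $Q$. Write $Q=\sum_\beta Q_\beta y^\beta$, and let $\partial_b$ denote the derivative in direction $b$. As $Q\neq0$, we obtain
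$$0<\sum_\beta Q_\beta^2\prod_v\beta_v!=\sum_m\gamma_m\,\partial_{b_1}^{m_1}\cdots\partial_{b_r}^{m_r}Q .$$
Hence the constant $\partial_{b_1}^{m_1}\cdots\partial_{b_r}^{m_r}Q$ is non-zero for some such $m$. By the chain rule, this constant is $\prod_im_i!$ times the coefficient of $\prod_ix_i^{m_i}$ in $Q(\sum_ix_ib_i)$, and hence in $P$. So $P$ has degree $s$, and the Combinatorial Nullstellensatz completes the proof.
\qed
\end{pf}

\subsection{Distinguishing adjacent vertices}

We now prove Theorem~\ref{ChoosTh}. The vector of sums of a total weighting is
$$\sigma=\sum_{uv\in E}\omega(uv)(\mathbf e_u+\mathbf e_v)+\sum_{v\in V}\omega(v)\mathbf e_v .$$
In Theorem~\ref{Comparison}, take as the $b_i$ the vectors $\mathbf e_u+\mathbf e_v$ for $uv\in E$, with $t_i=1$, and the vectors $\mathbf e_v$ for $v\in V$, with $t_i=k$. Take as the $a_j$ one vector $\mathbf e_u-\mathbf e_v$ for each $uv\in E$, and let all $c_j$ be $0$. It suffices to verify~(\ref{Dominate}).

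Fix $\eta$, and for real $c$ let $V_c:=\{v:\eta_v=c\}$. An edge $uv$ with $|\eta_u|\neq|\eta_v|$ contributes $1$ to both sides of~(\ref{Dominate}), and an edge inside $V_0$ contributes to neither. For $c\neq0$, an edge inside $V_c$ contributes only to the right side, and an edge between $V_c$ and $V_{-c}$ only to the left side. The right side minus the left side therefore equals
$$\sum_{c>0}\Big(e(V_c)+e(V_{-c})-e(V_c,V_{-c})+k(|V_c|+|V_{-c}|)\Big),$$
which is non-negative by~(\ref{PairCondition}).

For the last statement of the theorem, let $A$ be the adjacency matrix of $G$ and let $z:=\mathbf 1_S-\mathbf 1_T$. Then
$$2\big(e(S)+e(T)-e(S,T)\big)=\langle z,Az\rangle\geq\mu(|S|+|T|),$$
so~(\ref{PairCondition}) holds with $k=\lceil-\mu/2\rceil$.
\qed

\subsection{Distinguishing all vertices}

Both parts of Theorem~\ref{SpectralTh} follow from the next lemma. As before, $A$ is the adjacency matrix of $G$.

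\begin{lemma}\label{Matrix}
Let $B$ be a real symmetric matrix with $B\leq A$ entrywise and $B\mathbf 1=d\mathbf 1$. Suppose that the restriction of $B$ to $\mathbf 1^\perp$ has norm at most $\lambda<d$. Then $s_\ell(G)\leq1+\lceil n/(d-\lambda)\rceil$.
\end{lemma}

\begin{pf}
Let $t:=\lceil n/(d-\lambda)\rceil$. In Theorem~\ref{Comparison}, take as the $b_i$ the vectors $\mathbf e_u+\mathbf e_v$ for $uv\in E$, with $t_i=t$. Take as the $a_j$ one vector $\mathbf e_u-\mathbf e_v$ for each pair of distinct vertices, with $c_j=\omega(v)-\omega(u)$ determined by the fixed vertex weights.

Fix $\eta$. Let $N$ count the unordered pairs with $\eta_u\neq\eta_v$, and let $M$ count the edges with $\eta_u+\eta_v\neq0$. We must show that $N\leq tM$. Define $V_c$ as above, put $n_c:=|V_c|$, and write
$$\mathbf 1_{V_c}=\frac{n_c}{n}\mathbf 1+z_c,\qquad\text{so that }z_c\perp\mathbf 1\text{ and }\|z_c\|^2=n_c-\frac{n_c^2}{n}.$$
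Then $2N=n^2-\sum_cn_c^2$ and $\sum_c\|z_c\|^2=2N/n$. For every real $c$,
$$\langle\mathbf 1_{V_c},B\mathbf 1_{V_{-c}}\rangle=\frac dn\,n_cn_{-c}+\langle z_c,Bz_{-c}\rangle\leq\frac dn\cdot\frac{n_c^2+n_{-c}^2}{2}+\lambda\cdot\frac{\|z_c\|^2+\|z_{-c}\|^2}{2}.$$
Summing over ordered pairs $(u,v)$, including those with $u=v$, we get
\begin{align*}
2M=\sum_{\eta_u+\eta_v\neq0}A_{uv}&\geq\sum_{\eta_u+\eta_v\neq0}B_{uv}=dn-\sum_c\langle\mathbf 1_{V_c},B\mathbf 1_{V_{-c}}\rangle\\
&\geq dn-\frac dn\sum_cn_c^2-\lambda\cdot\frac{2N}{n}=\frac{d-\lambda}{n}\cdot2N .
\end{align*}
Thus $N\leq tM$, as required.
\qed
\end{pf}

Part (a) of Theorem~\ref{SpectralTh} is the case $B=A$. For part (b), let $D$ be the diagonal matrix with entries $d_G(v)-\delta\geq0$, and put $B:=A-D$. Then $B\leq A$ and $B\mathbf 1=\delta\mathbf 1$. If $J$ is the all-ones matrix, then $J-B$ is symmetric and non-negative with all row sums $n-\delta$, so its norm is $n-\delta$. On $\mathbf 1^\perp$ it coincides with $-B$. Hence Lemma~\ref{Matrix} applies with $d=\delta$ and $\lambda=n-\delta$.
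\qed

\section{Proof of Theorem~\ref{DenseTh}}

Throughout this section $n$ is sufficiently large. Set
$$\varepsilon:=n^{-0.05},\qquad p:=n^{-0.1},\qquad q:=n^{-0.15},\qquad w:=\lceil n^{0.7}\rceil,\qquad k:=\Big\lceil(1+\varepsilon)\frac n\delta\Big\rceil .$$
Then $2\leq k\leq3n^{0.01}$. We shall use the weights $1,\ldots,k+1$.

A random threshold rule first spreads the sums out. We then make the sums exact outside a small set $V_0$, using edges that lead to $V_0$, and finally we adjust the sums in $V_0$. This scheme and its last step come from~\cite{Przybylo}, where the last step is adapted from an algorithm of Kalkowski~\cite{Kalkowski}. Here the vertices of $V_0$ follow the threshold rule as well, and they are separated from the other vertices by residues. For this reason they require no additional weights.

\subsection{Random partitions and initial weighting}

Make the following choices independently. Put each vertex in $V_0$ with probability $p$, and let $V_1:=V\smallsetminus V_0$. Mark each edge with probability $q$. Give each vertex $v$ a uniformly random number $\alpha_v\in[0,1]$.

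Let $E_0$ be the set of edges inside $V_0$, and let $E_1$ be the set of marked edges between $V_0$ and $V_1$. Define
$$\omega_0(uv):=\begin{cases}
2,&\text{if }uv\in E_0;\\
k+1,&\text{if }uv\notin E_0\cup E_1\text{ and }\alpha_u+\alpha_v>1;\\
1,&\text{otherwise.}
\end{cases}$$
Let $\sigma_0$ denote the resulting sums. For $v\in V$ and $j\in\mathbb Z$ put
$$\nu(v):=d_G(v)+k(1-pq)d_G(v)\alpha_v,\qquad I_j:=\{jw,jw+1,\ldots,(j+1)w-1\}.$$

\begin{claim}\label{RandomClaim}
The choices can be made so that:
\begin{itemize}
\item[(i)] every $v\in V_1$ has $d_{E_1}(v)\geq2w$ and $|\sigma_0(v)-\nu(v)|\leq n^{0.6}$;
\item[(ii)] every $v\in V_0$ has $n^{0.89}/2\leq d_{E_0}(v)\leq2n^{0.9}$, $d_{E_1}(v)\leq2n^{0.85}$ and $|\sigma_0(v)-\nu(v)|\leq n^{0.92}/2$;
\item[(iii)] for every $j$, at most $(1-\varepsilon/2)w$ vertices $v$ have $\nu(v)$ within distance $n^{0.6}$ of $I_j$;
\item[(iv)] for every $v\in V_0$, at most $7n^{0.82}$ other vertices $u\in V_0$ satisfy $|\nu(u)-\nu(v)|\leq3n^{0.92}$.
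\end{itemize}
\end{claim}

\begin{pf}
By Hoeffding's inequality, a sum of at most $n$ independent Bernoulli variables differs from its mean by more than $n^{0.55}$ with probability at most $2e^{-2n^{0.1}}$. We consider $O(n^2)$ such sums, so with positive probability each of them is within $n^{0.55}$ of its mean. In (i), (ii) and (iv) we first condition on $\alpha_v$ and on the part containing $v$. The relevant variables are then independent.

Let $v\in V_1$. The mean of $d_{E_1}(v)$ is $pq\,d_G(v)\geq n^{0.74}$. Each edge at $v$ has weight $k+1$ with probability $(1-pq)\alpha_v$, and weight $1$ otherwise. Hence $|\sigma_0(v)-\nu(v)|\leq kn^{0.55}\leq n^{0.6}$, and (i) follows.

Let $v\in V_0$. The mean of $d_{E_0}(v)$ is $p\,d_G(v)\in[n^{0.89},n^{0.9}]$, and the mean of $d_{E_1}(v)$ is at most $n^{0.85}$. Each edge at $v$ has weight $k+1$ with probability $(1-p)(1-q)\alpha_v$. Therefore
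$$|\sigma_0(v)-\nu(v)|\leq d_{E_0}(v)+k(p+q)n+kn^{0.55}\leq n^{0.92}/2,$$
which gives (ii).

The variables $\nu(v)$ are independent. Each is uniform on an interval of length at least $k(1-pq)\delta\geq(1+0.9\varepsilon)n$. The count in (iii) thus has mean at most
$$\frac{w+2n^{0.6}}{1+0.9\varepsilon}\leq\Big(1-\frac{3\varepsilon}{4}\Big)w .$$
Since $\varepsilon w/4\geq n^{0.55}$, and only $O(kn)$ values of $j$ can give a non-zero count, (iii) follows. Similarly, the count in (iv) has mean at most $6pn^{0.92}=6n^{0.82}$.
\qed
\end{pf}

Fix choices as in Claim~\ref{RandomClaim}. Let $L:=\lceil8/\varepsilon\rceil$, and call an integer \emph{reserved} if it is congruent to $0$ or $1$ modulo $L$.

\subsection{Setting sums in $V_1$}

Every $I_j$ contains at most $2(w/L+1)\leq\varepsilon w/2$ reserved integers. By (i) and (iii), at most $(1-\varepsilon/2)w$ vertices $v\in V_1$ have $\sigma_0(v)\in I_j$. We may therefore assign to these vertices distinct non-reserved targets in $I_{j+1}$. Do this for every $j$.

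The target of $v$ exceeds $\sigma_0(v)$ by less than $2w$. By (i), we can reach it by raising the appropriate number of edges of $E_1$ at $v$ from $1$ to $2$. Each edge of $E_1$ has exactly one end in $V_1$, so these changes do not interfere with each other. The sums in $V_1$ are now pairwise distinct and non-reserved, and they will not change again.

\subsection{Setting sums in $V_0$}

We now change only edges of $E_0$, each at most once and by $1$. By (ii), whichever such changes are made, every $v\in V_0$ satisfies
\begin{equation}\label{Drift}
|\sigma(v)-\nu(v)|\leq n^{0.92}/2+2n^{0.85}+2n^{0.9}\leq n^{0.92}.
\end{equation}

Orient $E_0$ so that the in-degree and the out-degree of each vertex differ by at most one. Let $E_v$ be the set of edges directed out of $v$. These sets are pairwise disjoint, and $|E_v|\geq n^{0.88}$ by (ii).

Process the vertices of $V_0$ in any order. Each processed vertex $u$ receives its own pair $S_u=\{iL,iL+1\}$, and its sum remains in $S_u$ from then on. When we reach $v$, all edges of $E_v$ still have weight $2$. For each $uv\in E_v$ we allow one change:
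\begin{itemize}
\item if $u$ has not been processed, we may increase the weight by $1$;
\item if $u$ has been processed, we may make the unique change by $\pm1$ that keeps $\sigma(u)$ in $S_u$.
\end{itemize}
These edges lead to distinct vertices, so any subset of the allowed changes can be made. The attainable values of $\sigma(v)$ thus form $|E_v|+1$ consecutive integers. They include at least $\lfloor n^{0.88}/L\rfloor\geq n^{0.83}/10$ multiples of $L$.

If one of these multiples lies in a pair $S_u$ already assigned, then $|\nu(u)-\nu(v)|\leq2n^{0.92}+1$ by~(\ref{Drift}). By (iv), this excludes at most $7n^{0.82}<n^{0.83}/10$ of them. We choose a remaining multiple $iL$, make changes that give $\sigma(v)=iL$, and set $S_v:=\{iL,iL+1\}$.

At the end the sums in $V_0$ are pairwise distinct and reserved, so they also differ from all sums in $V_1$. Every modified edge has weight $1$, $2$ or $3$, and $3\leq k+1$. Hence $s(G)\leq k+1$. Finally, $\varepsilon n/\delta\leq n^{-0.04}<1$, so $k+1<n/\delta+3$.
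\qed

\section{Concluding Remarks}

The constants $c_j$ in Theorem~\ref{Comparison} are arbitrary. Theorems~\ref{ChoosTh} and~\ref{SpectralTh} therefore remain true if, for each pair $u,v$ to be distinguished, we forbid any one prescribed value of $\sigma(u)-\sigma(v)$ in place of $0$.

Condition~(\ref{PairCondition}) shows where the method stops. It handles large cliques with two weights per vertex, but for a $d$-regular bipartite graph it requires $k\geq d/2$. For such graphs the polynomial $Q$ does not lie in $\mathcal P(X)$ when $k$ is small. A proof of Conjecture~\ref{ListConj} along these lines would have to show instead that $Q$ is not orthogonal to $\mathcal P(X)$.

For large $n$, Conjecture~\ref{DenseConj} now remains open only when $n/2\leq d<(n+n^{0.95})/2$. We made no attempt to optimise the exponents in Theorem~\ref{DenseTh}. However, the exceptional graphs $K_{l,l}$ show that the factor $1+n^{-0.05}$ cannot be replaced by $1$, so the last part of this range will need a structural argument.

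\end{document}
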